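\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\intr}{\mathrm{int}\,}
\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\title{Cells and triangulations of optimal regularity\\ for Morse-Smale gradient-like flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unstable manifolds of a Morse-Smale gradient-like flow are known to form a $CW$-decomposition. We show that for a flow of class $C^r$, $1\leq r\leq\infty$, the characteristic maps can be chosen to be $C^r$ on the closed ball and diffeomorphisms on the open ball. At every point, the image of their differential is the tangent space to an unstable manifold. This regularity is optimal, and the existence of such maps is equivalent to the Smale condition. We also construct a triangulation that is $C^r$ on every closed simplex and subdivides both the stable and the unstable decomposition. Finally, we obtain smooth characteristic maps for smooth Morse-Bott flows under a transversality condition.
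\end{abstract}

\section*{Introduction}

\paragraph{The setting.} Fix $r\in\{1,2,\dots,\infty\}$, a closed smooth $n$-manifold $M$, and a flow $\phi$ on $M$ that is of class $C^r$ as a map on $\R\times M$. Its generator $X$ is in general only $C^{r-1}$. We always assume that $\phi$ is {\em gradient-like}: some continuous function $f:M\to\R$ is strictly decreasing along all non-constant orbits.

The flow is {\em Morse} if at each stationary point $x$ the operator $L_x$ given by $d\phi^t(x)=e^{tL_x}$ has no spectrum on the imaginary axis. Then there are finitely many stationary points, and every orbit converges to one of them in each time direction. We write $W^u(x)$ and $W^s(x)$ for the sets of points converging to $x$ in the past and in the future. These are $C^r$ submanifolds, tangent at $x$ to the spectral subspaces $E^u_x$ and $E^s_x$ of $L_x$. The {\em index} of $x$ is $\ind(x):=\dim E^u_x$. The flow is {\em Smale} if every $W^u(x)$ is transverse to every $W^s(y)$. In this case the index drops along each non-constant orbit.

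\paragraph{The main results.} Abbondandolo and Majer proved in \cite[Theorem 1]{am} that the unstable manifolds of a gradient-like Morse-Smale flow of class $C^1$ form a $CW$-decomposition of $M$. In other words, $W^u(x)$ is parametrized by a homeomorphism from the open unit ball $B^k$, $k=\ind(x)$, that is continuous up to the boundary. Their parametrizations are only known to be continuous, even if the flow is smooth. We show that they can be made as regular as the flow.

\begin{mainthm}\label{main1}
Let $\phi$ be a gradient-like Morse-Smale flow of class $C^r$ on $M$, $1\leq r\leq\infty$. For each stationary point $x$, of index $k$, there is a $C^r$ map $\varphi:\overline{B^k}\to M$ with the following properties.
\begin{enumerate}[(i)]
\item It maps $B^k$ diffeomorphically onto $W^u(x)$, and $\partial B^k$ into the union of the unstable manifolds of dimension less than $k$.
\item If $\varphi(b)\in W^u(y)$, then the image of $d\varphi(b)$ is $T_{\varphi(b)}W^u(y)$. For $b\in\partial B^k$, the restriction of $d\varphi(b)$ to $T_b\partial B^k$ has the same image.
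\end{enumerate}
Conversely, if a gradient-like Morse flow admits $C^1$ maps satisfying (i) and (ii) for all $x$, then it is Smale.
\end{mainthm}

No derivative is lost, and none can be gained: after a conjugation by a $C^r$ diffeomorphism, $W^u(x)$ need not be of class $C^{r+1}$. The real analytic analogue is false, see Appendix \ref{appendix}. As a consequence of the theorem, the unstable manifolds of a $C^1$ flow have finite volume and satisfy the expected Stokes formula (Corollary \ref{stokes}).

Characteristic maps need not be injective on the boundary, and they describe only one of the two decompositions of $M$. Our second result removes both limitations by subdividing the cells, again with no loss of regularity.

\begin{mainthm}\label{main2}
Let $\phi$ be a gradient-like Morse-Smale flow of class $C^r$ on $M$, $1\leq r\leq\infty$. There are a finite simplicial complex $\mathcal K$ and a homeomorphism $h:|\mathcal K|\to M$ such that:
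\begin{enumerate}[(i)]
\item $h$ is $C^r$ on every closed simplex and is a $C^r$ embedding on every open simplex;
\item every set $W^u(x)\cap W^s(y)$ is a union of images of open simplices.
\end{enumerate}
\end{mainthm}

The example in the appendix shows that $h$ cannot be required to be an immersion on closed simplices.

Our arguments do not use structural stability. They therefore also apply when the stationary points are not isolated. The terms in the next statement are explained in Definition \ref{mbdef}.

\begin{mainthm}\label{main3}
Let $\phi$ be a smooth gradient-like Morse-Bott flow on $M$ that is transverse along broken orbits. Let $C$ be a component of its stationary set and let $E^u\to C$ be the unstable bundle. There is a smooth map from a closed disk bundle of $E^u$ onto $\overline{W^u(C)}$ that is the identity on $C$ and maps the open disk bundle diffeomorphically onto $W^u(C)$.
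\end{mainthm}

\paragraph{Some history.} The decomposition into unstable manifolds goes back to Thom \cite{tho}. The $CW$-property was first proved for vector fields that have the linear form $(\xi,\eta)\mapsto(-\xi,\eta)$ near their zeroes, see \cite{kal,lau92,qin10,ad} and the recent account \cite{lau23}. For such fields, Latour's compactification of $W^u(x)$ by broken orbits \cite{lat} is a smooth manifold with corners that maps smoothly to $M$, see \cite{bfk,qin10,weh}. Gradient flows without this normal form are treated in \cite{bc,qin11}, and general gradient-like flows in \cite{am}. Both \cite{qin11} and the $C^1$ case of \cite{am} pass through a topological equivalence, which carries no information about derivatives.

The closest differentiable result that we know is due to Minervini \cite{min}. For smooth flows with arbitrary hyperbolic stationary points, he used Shilnikov's boundary value problem \cite{shi,den} to desingularize the closures of the unstable manifolds. This extended the finite volume theorem of Harvey and Lawson \cite{hl}. Our first two sections follow the same idea, and for $r=\infty$ we regard them as a variant of his work. What we add is the sharp count of derivatives down to $r=1$, the differentiable parametrization by a ball or a disk bundle, and the triangulation. The converse in Theorem \ref{main1} adapts Nicolaescu's observation \cite{nic} that regularity of the stratification forces the Smale condition.

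Triangulations without regularity on closed simplices are available when the unstable manifolds form a Whitney stratification, by \cite{gor}. This is the case under the assumptions of \cite{kin}. Triangulations that are $C^r$ on closed simplices, $r<\infty$, are known for sets definable in an o-minimal structure \cite{os,paw}. They cover the generic analytic gradient flows of \cite{nic}, but not flows with spiralling orbits or general flows of class $C^r$.

For Morse-Bott flows, Austin and Braam \cite{ab} require the end point maps of the spaces of orbits to be fibrations. Theorem \ref{main3} needs only the transversality of fiber products. This condition is used by Zhou \cite{zho}, who shows that every Morse-Bott function satisfies it for a suitable metric.

\paragraph{A proof based on passage times.} An orbit that spends a long time $T$ near a stationary point is determined by $T$ and by boundary data. In Section \ref{local} we show that its end points are $C^r$ functions of these data and of $1/T$, up to $1/T=0$. The derivatives of top order need not decay at any definite rate. However, an identity converts each $T$-derivative into a derivative that decays exponentially, and this is enough.

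In Section \ref{broken} we deduce that the broken orbits issuing from $x$ form a $C^r$ manifold with corners. In Section \ref{collars} we stretch a compact subset of its interior onto the whole manifold, and in Section \ref{proof} we show that this subset is a standard ball. Sections \ref{triang} and \ref{bott} contain the proofs of Theorems \ref{main2} and \ref{main3}. The former uses compatible collars, as in \cite{qin18}, and a device in the spirit of the Boardman-Vogt construction \cite{bv}.

\tableofcontents

\section{Passing near a stationary point}\label{local}

Until the end of Section \ref{triang}, $\phi$ is a gradient-like Morse-Smale flow of class $C^r$. Orders of derivatives are always finite. Fix Euclidean norms on the spaces $E^s_y$ and $E^u_y$. After multiplying time by a constant, we may assume that for every stationary point $y$
\[
\|e^{tL_y}|_{E^s_y}\|\leq 1/8,\qquad \|e^{-tL_y}|_{E^u_y}\|\leq 1/8\qquad\forall t\geq1 .
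\]
Near $y$ we use $C^r$ coordinates $u=(u^s,u^u)\in E^s_y\times E^u_y$ in which the local stable and unstable manifolds lie in the two factors. Products carry the maximum norm.

\begin{prop}\label{passage}
There are an open ball $B=B^s\times B^u$ centered at $y$, a constant $c$, and $C^r$ maps
\[
\inn(\sigma,a,b)=(a,\alpha(\sigma,a,b)),\qquad \out(\sigma,a,b)=(\beta(\sigma,a,b),b)
\]
on $(-\infty,1)\times B$ with the following properties.
\begin{enumerate}[(i)]
\item The maps $\alpha$ and $\beta$ vanish for $\sigma\leq0$.
\item If $\sigma=1/T>0$, then $\phi^T(\inn)=\out$, and $|\phi^t(\inn)|\leq c\,(2^{-t}+2^{t-T})$ for $0\leq t\leq T$.
\item Every orbit segment $u:[0,T]\to B$ with $T>1$ starts at $\inn(1/T,u^s(0),u^u(T))$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: construction.} Let $D$ be a small closed ball of radius $\delta$ centered at $y$. For $T\in[1,3]$, the implicit function theorem gives maps $\alpha_T,\beta_T$ on $D$, jointly $C^r$ in $(T,a,b)$, such that for $(a,\eta),(\xi,b)\in D$
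\[
\phi^T(a,\eta)=(\xi,b)\quad\Longleftrightarrow\quad \eta=\alpha_T(a,b),\ \ \xi=\beta_T(a,b).
\]
Their differentials have norm at most $1/4$, and $\alpha_T(a,0)=0$, $\beta_T(0,b)=0$. Choose $c_0\geq1$ such that $|\phi^t(u)|\leq c_0|u|$ on $D$ for $|t|\leq3$.

We continue recursively. Given $\alpha_T,\beta_T$, let $\xi_T(a,b)$ be the fixed point of the contraction $\xi\mapsto\beta_T(a,\alpha_1(\xi,b))$. Set
\begin{equation}\label{rec}
\Psi_T(a,b):=(a,\alpha_1(\xi_T,b)),\qquad \alpha_{T+1}:=\alpha_T\circ\Psi_T,\qquad \beta_{T+1}(a,b):=\beta_1(\xi_T,b).
\end{equation}
Thus $\xi_T=\beta_T\circ\Psi_T$, and therefore $\|d\xi_T\|\leq1/4$ and $\|d\Psi_T\|\leq1$. So the new maps again vanish at the origin and have differentials of norm at most $1/4$. The recursion appends an orbit segment of duration one to a segment of duration $T$. Hence it agrees with the first definition when $T+1\leq 3$. We obtain maps that are jointly $C^r$ for $T>1$, and induction gives two facts.
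\begin{enumerate}[(A)]
\item $\phi^T(a,\alpha_T(a,b))=(\beta_T(a,b),b)$, and the orbit segment between these points has norm at most $c_0|(a,b)|$.
\item Every orbit segment $u:[0,T]\to D$ with $T\geq1$ is of this form.
\end{enumerate}
Let $B$ be the open ball of radius $\delta/c_0$. By (A) and (B), the same construction for the reversed flow produces the same maps on $B$, with their roles exchanged. So each estimate for $\beta_T$ has a counterpart for $\alpha_T$ on $B$.

\medskip
{\em Step 2: derivatives in $(a,b)$.} Let $d$ be the differential in $(a,b)$, and put $m_j(T):=\sup_D\|d^j\beta_T\|$. Since $\beta_1(0,b)=0$, we have $m_0(T+1)\leq m_0(T)/4$. Together with its counterpart and with (B), applied to $[0,t]$ and $[t,T]$, this gives the estimate in (ii).

We claim that for every $j\leq r$
\begin{equation}\label{small}
m_j(T)\to0\quad\mbox{and}\quad \sup\nolimits_D\|d^j\xi_T\|\to0\qquad\mbox{for }T\to\infty .
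\end{equation}
Let $j\geq 1$ and assume this for lower orders. For $j=1$ we have $\|d\xi_T\|\leq m_1(T)$. For $j\geq2$, differentiating $\xi_T=\beta_T\circ\Psi_T$ gives
\[
d^j\xi_T=d^j\beta_T[d\Psi_T,\dots,d\Psi_T]+\partial_2\beta_T\,\partial_1\alpha_1\,d^j\xi_T+o(1).
\]
Indeed, each omitted term is bounded by a constant times some $m_i(T)$ with $1\leq i<j$. In both cases $\|d^j\xi_T\|\leq\frac{16}{15}m_j(T)+o(1)$.

Next, $d^j\beta_{T+1}$ is the sum of $\partial_1\beta_1\,d^j\xi_T$, of $\partial_2^j\beta_1(\xi_T,b)$, and of terms with a factor $d^i\xi_T$, $1\leq i<j$. The second summand tends to zero uniformly, because $\partial_2^j\beta_1$ is uniformly continuous and vanishes at $(0,b)$. Hence $m_j(T+1)\leq\frac4{15}m_j(T)+o(1)$, and (\ref{small}) follows.

Differentiating (\ref{rec}) with respect to $a$ yields
\[
\partial_1\beta_{T+1}=Q_T\cdot(\partial_1\beta_T)\circ\Psi_T,\qquad Q_T:=\partial_1\beta_1\,(I-\partial_2\beta_T\,\partial_1\alpha_1)^{-1}.
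\]
Here $\|Q_T\|\leq4/15$. By (\ref{small}), the derivatives of $Q_T$ and $\Psi_T$ of any order $j\leq r-1$ are bounded uniformly in $T$. So the numbers $n_j(T):=\sup_D\|d^j\partial_1\beta_T\|$ satisfy
\[
n_j(T+1)\leq\tfrac4{15}\,n_j(T)+c_j\sum_{i<j}n_i(T)
\]
for some constants $c_j$. By induction on $j$, and by symmetry,
\begin{equation}\label{exp}
\|d^j\partial_1\beta_T\|+\|d^j\partial_2\alpha_T\|=O(2^{-T})\quad\mbox{on }B,\qquad 0\leq j\leq r-1 .
\end{equation}

{\em Step 3: derivatives in $T$.} Shorten the segment at its start by a small time $t$. By (B),
\[
\beta_{T-t}\bigl(\phi^t(a,\alpha_T(a,b))^s,b\bigr)=\beta_T(a,b).
\]
Differentiating at $t=0$, and arguing symmetrically at the other end, we find on $B$
\begin{equation}\label{dT}
\partial_T\beta_T=\partial_1\beta_T\cdot X^s(a,\alpha_T),\qquad \partial_T\alpha_T=-\partial_2\alpha_T\cdot X^u(\beta_T,b).
\end{equation}
We claim that $\partial_T^id^j\beta_T$ and $\partial_T^id^j\alpha_T$ are $O(2^{-T})$ whenever $i\geq1$ and $i+j\leq r$. Argue by induction on $i$, and apply $\partial_T^{i-1}d^j$ to the first identity in (\ref{dT}). This is allowed because $X$ is $C^{r-1}$. Each resulting term has a factor $\partial_T^{i'}d^{j'}\partial_1\beta_T$ with $i'<i$. This factor is $O(2^{-T})$, by (\ref{exp}) if $i'=0$ and by the inductive assumption otherwise. The other factors are bounded. The proof for $\alpha_T$ is the same.

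Put $\alpha(\sigma,\cdot):=\alpha_{1/\sigma}$ and $\beta(\sigma,\cdot):=\beta_{1/\sigma}$. Since $\partial_\sigma=-T^2\partial_T$, the last claim and (\ref{small}) show that all partial derivatives of order at most $r$ tend uniformly to zero for $\sigma\downarrow0$. So the extensions by zero are $C^r$.
\end{proof}

The {\em passage} with parameters $(\sigma,a,b)$ is the orbit segment in (ii) if $\sigma>0$. If $\sigma=0$, it is the union of the forward orbit of $(a,0)$, the point $y$, and the backward orbit of $(0,b)$. By (ii), passages depend continuously on their parameters in the Hausdorff distance. By (iii), a forward orbit contained in $B$ lies in $B^s\times\{0\}$. Similarly, a backward orbit contained in $B$ lies in $\{0\}\times B^u$.

\section{The manifold of broken orbits}\label{broken}

\begin{defn}
A manifold with faces is a compact $C^r$ manifold with corners $Z$, together with finitely many $C^r$ functions $s_v\geq0$, with the following property. Each $z\in Z$ has a chart onto an open subset of some $[0,\infty)^l\times\R^{d-l}$ whose first $l$ components are the functions $s_v$ that vanish at $z$. The sets $\partial_vZ:=\{s_v=0\}$, which may be empty, are the faces. The stratum of $z$ consists of the points that belong to the same faces as $z$.
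\end{defn}

Such a chart will be called {\em adapted}. We take its domain so small that the other functions $s_v$ do not vanish on it.

Fix a stationary point $x$ of index $k$. A {\em broken orbit} from $x$ is a tuple $\gamma=(\gamma_1,\dots,\gamma_l;p)$ with $l\geq0$. Here $\gamma_i$ is a non-constant orbit from a stationary point $y_{i-1}$ to a stationary point $y_i$, with $y_0=x$, and $p\in W^u(y_l)$. We put $e(\gamma):=p$.

The {\em trace} of $\gamma$ is the closure of the union of the $\gamma_i$ and the backward orbit of $p$. It is an arc, possibly reduced to a point, on which $f$ is injective, and it determines $\gamma$. Let $Z(x)$ be the set of broken orbits from $x$, with the Hausdorff distance between traces. The elements with $l=0$ form an open subset, which we identify with $W^u(x)$. We include a proof of the following standard fact.

\begin{lem}\label{compact}
The space $Z(x)$ is compact and $e$ is continuous.
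\end{lem}

\begin{proof}
Let $q$ be non-stationary. Since $f$ strictly decreases along its orbit, we have:
\begin{itemize}
\item[$(*)$] If a trace contains a point $q'$ close to $q$ and a point $q''$ with $f(q'')$ close to $f(q)$, then $q''=\phi^t(q')$ for some small $t$.
\end{itemize}
Let $A$ be a Hausdorff limit of traces. It is compact, connected and negatively invariant, and $f|_A$ is maximal at $x$. By $(*)$, no other point of $A$ is on the level of a non-stationary point of $A$.

Suppose that two stationary points of $A$ were on the same level. The subarcs joining approximating points would then subconverge to a connected subset of $A$ on that level containing both. This set would contain a non-stationary point, a contradiction.

So $f|_A$ is injective and $A$ is an arc. By negative invariance, each subarc between consecutive stationary points is an orbit, and the last subarc is a backward orbit. Thus $A$ is a trace. The end points converge because they minimize $f$.
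\end{proof}

For each stationary point $v$, choose a smooth function $\chi_v\geq0$ that equals $1$ near $v$. We require that its support contains no other stationary point, and that $f$ takes on this support no stationary value other than $f(v)$. For $v\neq x$, let $T_v(\gamma)\in[0,\infty]$ be the time integral of $\chi_v$ along $\gamma_1,\dots,\gamma_l$ and the backward orbit of $p$. Set
\[
s_v:=\frac1{1+T_v}.
\]
Then $s_v(\gamma)=0$ exactly when $v\in\{y_1,\dots,y_l\}$. On $W^u(x)$, the functions $s_v$ do not increase along the flow.

\begin{prop}\label{faces}
With the functions $s_v$, the space $Z(x)$ is a $k$-dimensional manifold with faces. Moreover:
\begin{enumerate}[(i)]
\item The map $e$ is $C^r$, and it maps the interior of $Z(x)$ diffeomorphically onto $W^u(x)$.
\item If $e(\gamma)\in W^u(y)$, then both $de(\gamma)$ and its restriction to the tangent space of the stratum of $\gamma$ have image $T_{e(\gamma)}W^u(y)$.
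\item For $v\neq x$, the set $Z(x,v):=e^{-1}(v)$ is a manifold with faces, with the functions $s_w$, $w\neq v$. Concatenation is a $C^r$ diffeomorphism $Z(x,v)\times Z(v)\to\partial_vZ(x)$.
\item If $\partial_wZ(x)$ meets $\partial_vZ(x)$, then on $\partial_vZ(x)$ the function $s_w$ is that of the first factor when $f(w)>f(v)$, and that of the second factor when $f(w)<f(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
On $W^u(x)$ we use its own charts. We construct a chart at a broken orbit $\gamma$ with $l\geq1$.

\medskip
{\em Step 1: the equations.} Let $B_i,\inn_i,\out_i$ be given by Proposition \ref{passage} at $y_i$. Choose $\bar q_0\in\gamma_1$. For $1\leq i\leq l$, choose a point $\bar q_i=(0,\bar b_i)$ whose backward orbit is in $B_i$. We take it on $\gamma_{i+1}$ if $i<l$, and on the backward orbit of $p$ if $i=l$. Choose times $t_i\geq0$ such that the forward orbit of $\phi^{t_i}(\bar q_{i-1})=(\bar a_i,0)$ is in $B_i$, and such that $\phi^{t_{l+1}}(\bar q_l)=p$.

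For $0\leq i<l$, let $\Sigma_i$ be a small $C^r$ hypersurface through $\bar q_i$ that is transverse to the flow. For $i>0$ we take it of the form $\Sigma_i=B^s_i\times H_i$ near $\bar q_i$. Put $H_0:=\Sigma_0\cap W^u(x)$ and $H_l:=B_l^u$. For unknowns $q_0\in H_0$ and $(\sigma_i,a_i,b_i)\in(-\infty,1)\times B_i^s\times H_i$, write $q_i:=\out_i(\sigma_i,a_i,b_i)$. Consider the equations
\begin{equation}\label{match}
\phi^{t_i}(q_{i-1})=\inn_i(\sigma_i,a_i,b_i),\qquad 1\leq i\leq l .
\end{equation}
They have the solution $\bar w$ given by $\bar q_0$ and the triples $(0,\bar a_i,\bar b_i)$.

At $\bar w$ the differentials of $\alpha$ and $\beta$ vanish. So the linearization of the $i$-th equation involves only the variations in $H_{i-1}$ and in $B_i^s$. It is onto by the Smale condition, because the direction of the flow is tangent to $W^s(y_i)$. Hence the solutions near $\bar w$ form a $C^r$ manifold of dimension
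\[
(k-1)+l(n+1)-(l-1)-ln=k,
\]
on which $(\sigma_1,\dots,\sigma_l,b_l)$ is a submersion. Let $P$ be the part where all $\sigma_i\geq0$.

\medskip
{\em Step 2: the chart.} Given $w\in P$, concatenate the backward orbit of $q_0$, the orbit segments of duration $t_i$ starting at $q_{i-1}$ for $1\leq i\leq l+1$, and the $l$ passages. This defines a continuous map $\iota:P\to Z(x)$ with $\iota(\bar w)=\gamma$.

By $(*)$, a trace meets $\Sigma_i$ at most once near $\bar q_i$. Also $q_l=\phi^{-t_{l+1}}(e(\iota(w)))$. So $\iota(w)$ determines all the $q_i$, and hence $w$. Thus $\iota$ is injective near $\bar w$.

Now let $\gamma^j\to\gamma$. For $j$ large, the trace of $\gamma^j$ meets $\Sigma_i$ at a point $q_i^j\to\bar q_i$, and $q_0^j\in W^u(x)$. Put $q_l^j:=\phi^{-t_{l+1}}(e(\gamma^j))$. The subarc from $\phi^{t_i}(q^j_{i-1})$ to $q_i^j$ accumulates only on the corresponding subarc of $\gamma$, so it is eventually contained in $B_i$. Either it is broken at $y_i$, or it is an orbit segment. The durations of such segments diverge, since $(\bar a_i,0)$ and $\bar q_i$ are on different orbits. In both cases the subarc is a passage, and $\gamma^j=\iota(w^j)$ with $w^j\to\bar w$.

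Since $P$ is locally compact, $\iota$ is therefore a homeomorphism from a neighborhood of $\bar w$ onto a neighborhood of $\gamma$.

\medskip
{\em Step 3: changes of chart.} In each of our charts, the following maps are $C^r$.
\begin{enumerate}[(a)]
\item The map $e=\phi^{t_{l+1}}(q_l)$.
\item The point at which the trace crosses a given small $C^r$ hypersurface transverse to the flow, as long as this is not the end point. Indeed, it is obtained from one of the $q_i$ by flowing for a time given by the implicit function theorem.
\item The functions $s_v$.
\end{enumerate}
To check (c), use Proposition \ref{passage} (ii). There is $\lambda>0$ such that the functions $\chi_v$ are constant on the part of the $i$-th passage at time distance at least $\lambda$ from both ends. There $\chi_{y_i}=1$, and the others vanish. Near $\bar w$ we have $2\lambda\sigma_i<1$. All remaining contributions to $T_v$ are integrals over fixed bounded time intervals. Hence
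\[
T_{y_i}=1/\sigma_i+g_{y_i},\qquad T_v=g_v\quad\mbox{for }v\notin\{y_1,\dots,y_l\},
\]
where the $g_v$ are $C^r$ functions of $(q_0,\dots,q_l)$. This proves (c) and gives
\begin{equation}\label{ssigma}
s_{y_i}=\frac{\sigma_i}{1+(1+g_{y_i})\sigma_i},\qquad \sigma_i=\frac{s_{y_i}}{1-(1+g_{y_i})s_{y_i}} .
\end{equation}
Conversely, by Step 2 and (\ref{ssigma}), the coordinates of any chart are $C^r$ functions of maps of the types (a), (b), (c). So the charts are $C^r$-compatible. By (\ref{ssigma}), $Z(x)$ is a manifold with faces, and (i) holds.

\medskip
{\em Step 4: the remaining claims.} At $\bar w$, the differential of $q_l$ is $(0,db_l)$, and $b_l$ is a submersion on the stratum $\{\sigma_1=\dots=\sigma_l=0\}$. This proves (ii).

If $p=y_l=v$, then $Z(x,v)$ is given in the chart by $\sigma_l=0$, $b_l=0$. So it is a manifold with faces. For general $\gamma$, on the face $\sigma_i=0$ the system (\ref{match}) splits into two independent systems. The first $i$ equations give a chart of $Z(x,y_i)$. The others give a chart of $Z(y_i)$, which for $i=l$ is just the variable $b_l$. This proves (iii). Statement (iv) follows from the choice of the support of $\chi_w$.
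\end{proof}

\section{Collars and stretching maps}\label{collars}

In this section $Z$ is any manifold with faces. We avoid integrating vector fields on $Z$, since this would cost a derivative. A retraction $\pi$ onto $\partial_vZ$, defined on a neighborhood of this face in $Z$ or in $\partial Z$, is called {\em admissible} if $s_w\circ\pi=s_w$ near $\partial_vZ\cap\partial_wZ$ for every $w\neq v$.

\begin{lem}\label{retr}
Each face $\partial_vZ$ has an admissible $C^r$ retraction $\pi_v$ of a neighborhood in $Z$. Its germ on $\partial Z$ can be prescribed to be any admissible retraction that is $C^r$ on each face. For small $\epsilon>0$, the map $(\pi_v,s_v)$ is a $C^r$ diffeomorphism from $\{s_v<5\epsilon\}$ onto $\partial_vZ\times[0,5\epsilon)$, and $\pi_v$ preserves the functions $\bar s_w:=\min\{s_w,5\epsilon\}$, $w\neq v$.
\end{lem}

\begin{proof}
In an adapted chart $(s_1,\dots,s_l,t)$ at a point of the face, with $s_1=s_v$, an admissible retraction has the form
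\[
(s,t)\mapsto(0,s_2,\dots,s_l,g(s,t)),\qquad g=t\ \mbox{ on }\{s_1=0\}.
\]
Locally we can take $g=t$. If values $g^\partial$ are prescribed on $\partial Z$, we take instead
\[
g(s,t):=\sum_{\emptyset\neq J\subset\{1,\dots,l\}}(-1)^{|J|+1}g^\partial(s^J,t),
\]
where $s^J$ is obtained from $s$ by setting the entries in $J$ equal to zero. This map is $C^r$ and extends $g^\partial$.

Cover the face by finitely many compact sets on which such local solutions exist. Suppose that $\pi$ is a solution near the union of some of them, and $\pi'$ is a local solution near the next one. Let $\lambda$ be a cut-off function that equals $1$ near the latter set and is supported in the domain of $\pi'$. The convex combination $\lambda\pi'+(1-\lambda)\pi$, computed in the adapted chart, is a solution near the larger union. This constructs $\pi_v$.

By the local form, $(\pi_v,s_v)$ is a local diffeomorphism at the points of the face. The last claims follow by compactness.
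\end{proof}

Fix these collars. We take $\epsilon<1$ so small that at each point the differentials of the functions $s_v$ with value less than $5\epsilon$ are independent.

Let $\theta:[0,\infty)\to[0,\infty)$ be smooth and non-decreasing, with $\theta(s)=s$ for $s\geq4\epsilon$. We denote by $[\theta]_v$ the $C^r$ map of $Z$ that is $(z,s)\mapsto(z,\theta(s))$ in the $v$-th collar and the identity elsewhere. Then
\begin{equation}\label{equiv}
\bar s_v\circ[\theta]_v=\theta\circ\bar s_v,\qquad \bar s_w\circ[\theta]_v=\bar s_w\quad\forall w\neq v .
\end{equation}
If $\theta'>0$, then $[\theta]_v$ is a diffeomorphism onto $\{s_v\geq\theta(0)\}$.

Choose a smooth function $\kappa$ on $[0,\infty)$ with $\kappa(0)=2$, $\kappa'<0$ on $[0,\epsilon)$, and $\kappa=0$ on $[\epsilon,\infty)$. Define
\[
\rho:=1-\sum_v\kappa(s_v),\qquad K:=\{\rho\geq0\}.
\]
Zero is a regular value of $\rho$. So $K$ is a compact $C^r$ manifold with boundary, contained in the interior of $Z$. We call it the {\em core} of $Z$.

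\begin{prop}\label{stretch}
There is a $C^r$ map $\psi:K\to Z$ that maps $\intr K$ diffeomorphically onto $\intr Z$, maps $\partial K$ into $\partial Z$, and is the identity where $\min_v s_v\geq4\epsilon$. For $b\in\partial K$, the space $d\psi(b)\,T_b\partial K$ contains the tangent space of the stratum of $\psi(b)$.
\end{prop}

\begin{proof}
Choose a smooth function $\theta_0(s)\leq s$ that vanishes on $[0,2\epsilon]$, has positive derivative on $(2\epsilon,\infty)$, and equals $s$ for $s\geq4\epsilon$. Put $\theta_c(s):=(1-c)\theta_0(s)+cs$. Let $\Theta_c$ be the composition of the maps $[\theta_c]_v$ in some fixed order. It is jointly $C^r$. It is a diffeomorphism of $Z$ for $0<c\leq1$, and also for $c$ slightly larger than $1$. Define
\[
\psi(z):=\Theta_{\rho(z)}(z).
\]
This map sends $\intr K$ into $\intr Z$. On $\partial K$ some $s_v$ is less than $\epsilon$, so $\psi(\partial K)\subset\partial Z$.

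Let $w\in\intr Z$. Its preimages are the points $\Theta_c^{-1}(w)$ with $c\in(0,1]$ and $c=\rho(\Theta_c^{-1}(w))$. By (\ref{equiv}), this equation reads
\[
G(c,w):=c+\sum_v\kappa\bigl(\theta_c^{-1}(s_v(w))\bigr)=1 .
\]
Since $\theta_c$ is non-decreasing in $c$ and $\kappa'\leq0$, we have $\partial_cG\geq1$. Moreover $G(1,w)\geq1$. For small $c$ all the numbers $\theta_c^{-1}(s_v(w))$ exceed $2\epsilon$, so $G(c,w)=c$. Hence the equation has exactly one solution, and it is a $C^r$ function of $w$. So $\psi|_{\intr K}$ has a $C^r$ inverse.

Let $b\in\partial K$ and $I:=\{v\mid s_v(b)\leq2\epsilon\}$. Near $b$, the submanifold $\{s_v=s_v(b)\ \forall v\in I\}$ is contained in $\partial K$, and $\psi=\Theta_0$ on it. We follow this submanifold through the factors of $\Theta_0$. For $v\notin I$, the map $[\theta_0]_v$ is a local diffeomorphism at the point considered. For $v\in I$, it maps the level set of $s_v$ diffeomorphically onto $\partial_vZ$. In both cases it preserves the other functions $\bar s_w$. So the submanifold is mapped by a local diffeomorphism to the stratum of $\psi(b)$.
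\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $x$ have index $k\geq1$, the case $k=0$ being trivial. Let $K\subset W^u(x)$ be the core of $Z(x)$. Since $s_v(x)=1$ for all $v$, the point $x$ is interior to $K$.

\begin{lem}\label{ball}
The core $K$ is $C^r$ diffeomorphic to $\overline{B^k}$.
\end{lem}

\begin{proof}
Give $W^u(x)$ a compatible smooth structure \cite[Chapter 2]{hir}, and choose a smooth chart centered at $x$. In this chart
\[
\phi^t(u)-u=\Bigl(\int_0^td\phi^{t'}(u)\,dt'\Bigr)X(u)
\]
for small $t$ and $u$. This shows that $X(u)=L_xu+o(|u|)$, even if $r=1$. Hence, for a suitable scalar product, $\langle X(u),u\rangle\geq c|u|^2$ with $c>0$ on a small closed ball $D\subset\intr K$. After rescaling, $D$ is the unit ball.

The flow identifies $\R\times\partial D$ with $W^u(x)\setminus\{x\}$. Its first coordinate is a $C^r$ function $\tau$ with $d\tau(X)=1$. Since the $s_v$ do not increase along the flow, $d\rho(X)\leq0$. We choose a smooth compactly supported vector field $Y$ on $W^u(x)$ such that
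\[
Y(u)=u\ \mbox{ on }D,\qquad d\tau(Y)>0\ \mbox{ on }K\setminus\intr D,\qquad d\rho(Y)<0\ \mbox{ on }\partial K .
\]
The inequalities are open and convex conditions. On $\partial D$ the radial field satisfies the first one. At a point of $\partial K$, a small perturbation of $X$ satisfies both. So $Y$ can be built with a partition of unity.

Let $\Phi$ be the flow of $Y$. Every backward orbit starting in $K$ stays in $K$ and enters $D$. The forward orbit of $q\in\partial D$ meets $\partial K$ exactly once, transversally, at a time $t(q)>0$ that is $C^r$ in $q$. Let $\lambda:[0,1]\to[0,1]$ be smooth and non-decreasing, zero near $0$, with $\lambda(1)=1$. Then
\[
u\mapsto\Phi^{\lambda(|u|)\,t(u/|u|)}(u)
\]
is a $C^r$ diffeomorphism from $D$ onto $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Identify $K$ with $\overline{B^k}$ and set $\varphi:=e\circ\psi$, where $\psi$ is given by Proposition \ref{stretch}. The boundary of $Z(x)$ is mapped by $e$ into unstable manifolds of lower dimension. So (i) and (ii) follow from Propositions \ref{faces} and \ref{stretch}.

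For the converse, let $\varphi$ be a $C^1$ map satisfying (i) and (ii) for $x$, and let $p\in W^u(x)\cap W^s(y)$. Choose $b_j\in B^k$ with $\varphi(b_j)=\phi^j(p)$. A subsequence converges to some $b$ with $\varphi(b)=y$. By (ii), the image of $d\varphi(b)$ is $E^u_y$, which is transverse to $T_yW^s(y)$. So for some large $j$ the image of $d\varphi(b_j)$, which is $T_{\phi^j(p)}W^u(x)$, is transverse to $T_{\phi^j(p)}W^s(y)$. By invariance, the two manifolds are transverse at $p$.
\end{proof}

\begin{cor}\label{stokes}
The unstable manifolds of a gradient-like Morse-Smale flow of class $C^1$ have finite volume. Once they are oriented, there are integers $n(x,y)$ such that, for $x$ of index $k\geq1$ and every smooth $(k-1)$-form $\omega$ on $M$,
\[
\int_{W^u(x)}d\omega=\sum_{\ind(y)=k-1}n(x,y)\int_{W^u(y)}\omega .
\]
\end{cor}

\begin{proof}
The volume is finite because $d\varphi$ is bounded. By Stokes' theorem, the left-hand side is the integral of $\varphi^*\omega$ over $\partial B^k$, up to sign. By (ii), this form vanishes outside the preimages of the unstable manifolds of dimension $k-1$. Over each of these, $\varphi|_{\partial B^k}$ is a proper local diffeomorphism, and $\pm n(x,y)$ is its degree.
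\end{proof}

\section{The triangulation}\label{triang}

A {\em $C^r$ triangulation} in the classical sense is a homeomorphism from a polyhedron that is a $C^r$ embedding on each closed simplex of some subdivision. We use two standard facts.
\begin{enumerate}[(PL-1)]
\item A compact $C^r$ manifold with possibly empty boundary has a $C^r$ triangulation extending any given $C^r$ triangulation of its boundary \cite[\S\S8 and 10]{mun}.
\item Let a compact Hausdorff space be the union of finitely many embedded compact polyhedra. Assume that any two meet in a subpolyhedron of both, with a piecewise linear (PL) transition map. Then the space has a triangulation that subdivides given decompositions of these polyhedra into convex cells \cite{hud}.
\end{enumerate}

Write $Z^u(x):=Z(x)$, and let $Z^s(y)$ be the analogous space for the reversed flow. Let $\mathcal O$ consist of two copies $x^-$ and $x^+$ of each stationary point $x$. Define
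\begin{align*}
Z(x^-,v^-)&:=e^{-1}(v)\subset Z^u(x)&&\mbox{for }v\neq x,\\
Z(v^+,y^+)&:=e^{-1}(v)\subset Z^s(y)&&\mbox{for }v\neq y,\\
Z(x^-,y^+)&:=\{(\gamma,\gamma')\in Z^u(x)\times Z^s(y)\mid e(\gamma)=e(\gamma')\}.
\end{align*}
Let $Z(a,b)$ be empty for the other pairs in $\mathcal O$. By Proposition \ref{faces} (ii) and the Smale condition, the equation $e(\gamma)=e(\gamma')$ is transverse on each product of strata. So all the $Z(a,b)$ are manifolds with faces, indexed by $v\in\mathcal O$.

By Proposition \ref{faces} (iii) and (iv), concatenation gives associative identifications
\[
\partial_vZ(a,b)=Z(a,v)\times Z(v,b).
\]
If another face $\partial_w$ meets this one, then exactly one of the two factors has a non-empty $w$-face, and $s_w$ is pulled back from that factor. The map $e:Z(x^-,y^+)\to M$ embeds the interior onto $W^u(x)\cap W^s(y)$. On a face, it depends only on the factor of type $(-,+)$.

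We choose the retractions of Lemma \ref{retr} by induction on the dimension of $Z(a,b)$. On a face $\partial_w$ meeting $\partial_v$, we prescribe $\pi_v$ to be the retraction of the relevant factor times the identity. These prescriptions are admissible, and they agree on the intersections of faces by the inductive assumption. We use the same small $\epsilon$ for all pairs.

Let $\mu$ be smooth, equal to $1$ on $[0,2\epsilon]$ and to $0$ on $[4\epsilon,\infty)$, with $-1/\epsilon<\mu'\leq0$. For $u\in[0,1]^{\mathcal O}$, let $A^u$ be the composition of the maps $[\mathrm{id}+\epsilon u_v\mu]_v$, in a fixed order. On each $Z=Z(a,b)$ it is jointly $C^r$ and has the following properties.
\begin{enumerate}[({A}-1)]
\item $A^u$ is a diffeomorphism onto $\{s_v\geq\epsilon u_v\ \forall v\}$, and $s_v\circ A^u=s_v+\epsilon u_v$ where $s_v\leq2\epsilon$.
\item Each $w\in Z$ equals $A^u(z)$ for exactly one pair $(z,u)$ such that, for every $v$, either $u_v=1$ or $z\in\partial_vZ$. Here $u_v=\min\{s_v(w)/\epsilon,1\}$.
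\item If $u_v=0$, then $A^u$ acts on $\partial_vZ=Z(a,v)\times Z(v,b)$ as $A^u\times A^u$.
\end{enumerate}
The first two follow from (\ref{equiv}), and the third from the choice of the retractions.

\begin{lem}\label{pl}
The spaces $Z(a,b)$ have $C^r$ triangulations for which all the inclusions $Z(a,v)\times Z(v,b)\to Z(a,b)$ are PL.
\end{lem}

\begin{proof}
Argue by induction on the dimension of $Z=Z(a,b)$. The product structures on the faces are compatible on their intersections. So by (PL-2) they triangulate $\partial Z$.

Write $A^t$ for $A^{(t,\dots,t)}$. By (A-1), the map $(z,t)\mapsto A^t(z)$ is a homeomorphism from $\partial Z\times[0,1]$ onto $\{\min_vs_v\leq\epsilon\}$. It is a $C^r$ embedding on each $\partial_vZ\times[0,1]$. For $z\in\partial Z$, the function
\[
t\mapsto\rho(A^t(z))=1-\sum_v\kappa(s_v(z)+\epsilon t)
\]
goes from a negative value to $1$, with positive derivative on $[0,1)$. So it has a unique zero $t(z)$, which is $C^r$ on each face.

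The map $(z,t)\mapsto A^{t\,t(z)}(z)$ on $\partial Z\times[0,1]$ is then a $C^r$ triangulation of $Z\setminus\intr K$, and it induces one of $\partial K$. We extend the latter over the core $K$ by (PL-1).
\end{proof}

For a compact polyhedron $Q$ in a vector space, let $\mathrm{cone}(Q):=\{(uq,u)\mid q\in Q,\ u\in[0,1]\}$. Given compact polyhedra $P_1,\dots,P_l$, define the {\em iterated cone} $L_l$ by
\[
L_0:=\mbox{point},\qquad L_i:=\mathrm{cone}(L_{i-1}\times P_i).
\]
It is the quotient of the set of tuples $(z_1,u_1,\dots,z_l,u_l)$, with $z_i\in P_i$ and $u_i\in[0,1]$, in which the variables to the left of a vanishing $u_i$ are forgotten. If the $P_i$ are simplices, then $L_l$ is a convex polytope, with affine coordinates
\[
U_i:=u_iu_{i+1}\cdots u_l,\qquad \zeta_i:=U_iz_i .
\]
A map on a convex polytope is $C^r$ if its derivatives of order at most $r$ extend continuously from the relative interior.

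\begin{lem}\label{flat}
Let $P_1,\dots,P_l$ be simplices and let $\Omega$ be a convex polytope. Let $F(z_1,u_1,\dots,z_l,u_l,\omega)$, $\omega\in\Omega$, be a $C^r$ map into $M$. Assume that on $\{u_i=0\}$ it does not depend on the variables to the left of $u_i$. Then there is a smooth increasing homeomorphism $\theta$ of $[0,1]$, with $\theta'>0$ on $(0,1]$, such that
\[
F_\theta:=F(z_1,\theta(u_1),\dots,z_l,\theta(u_l),\omega)
\]
induces a $C^r$ map on $L_l\times\Omega$. One function $\theta$ can be chosen for finitely many such maps $F$.
\end{lem}

\begin{proof}
Embed $M$ in a Euclidean space. Choose $\theta$ with all derivatives zero at $0$. If $r<\infty$, let $m$ be a common modulus of continuity for the derivatives of $F$ of order at most $r$. In this case we also require $m(\theta(u))\leq e^{-1/u}$ for small $u$. This is achieved by taking for $\theta'$ a sum of bump functions with rapidly decreasing coefficients. Then:
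\begin{itemize}
\item[$(**)$] A derivative of $F_\theta$ of order at most $r$ that involves $u_j$, or a variable to its left, is $O(u_j^N)$ for every $N$.
\end{itemize}
Indeed, if it involves $u_j$, then each of its terms contains a derivative of $\theta$ at $u_j$. Otherwise, each term contains a derivative of $F$ that vanishes on $\{u_j=0\}$. That factor is bounded by $m(\theta(u_j))$, or by a constant times $\theta(u_j)$ if $r=\infty$.

In the interior of $L_l$ we have
\[
\partial_{\zeta_i}=U_i^{-1}\partial_{z_i},\qquad \partial_{U_i}=U_i^{-1}\bigl(u_i\partial_{u_i}-u_{i-1}\partial_{u_{i-1}}-z_i\cdot\partial_{z_i}\bigr),
\]
where the middle term is absent for $i=1$. Consider a derivative of order at most $r$ in the variables $(U,\zeta,\omega)$. Let $i$ be the least index such that $U_i$ or $\zeta_i$ occurs, and perform that differentiation first. The result is a finite sum of terms $c\cdot\partial F_\theta$. Here $\partial$ involves at least one of $u_{i-1},z_i,u_i$, and no variable to the left of $u_{i-1}$. The coefficient $c$ is a polynomial in $u_{i-1}$ and in the $z_j$ and $u_j^{\pm1}$ with $j\geq i$.

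By $(**)$, applied to all $j\geq i$, each term extends continuously by zero to $\{U_i=0\}$. On $\{u_j=0\}$ with $j<i$, the factor $\partial F_\theta$ either vanishes or is a derivative of the restriction of $F_\theta$ to this set. So there the term does not depend on the variables to the left of $u_j$. Therefore it descends to a continuous function on the compact quotient $L_l\times\Omega$. The same is clear for derivatives in $\omega$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We regard the $Z(a,b)$ as polyhedra by Lemma \ref{pl}. A {\em chain} is a sequence
\[
\mathbf c=(x_0^-,\dots,x_l^-,y_m^+,\dots,y_0^+)
\]
such that $Z(a,b)\neq\emptyset$ for all consecutive entries $a,b$. The product $Z_{\mathbf c}$ of these spaces is a subset of $Z(x_0^-,y_0^+)$. Give each inner entry $v$ of $\mathbf c$ a parameter $u_v\in[0,1]$, and put $u_v=1$ for all other $v$. Define
\[
F_{\mathbf c}(z,u):=e(A^u(z)),\qquad z\in Z_{\mathbf c}.
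\]
This map is $C^r$ on products of simplices with the cube of parameters.

Suppose that the parameter of $x_i^-$ vanishes. By (A-3), $F_{\mathbf c}$ then does not depend on the variables to the left of it, and it equals the map of the truncated chain that starts at $x_i^-$. The symmetric statement holds for $y_j^+$. So $F_{\mathbf c}$ descends to the polyhedron
\[
Q_{\mathbf c}:=L_l\times Z(x_l^-,y_m^+)\times L'_m .
\]
Here $L_l$ is the iterated cone over $Z(x_0^-,x_1^-),\dots,Z(x_{l-1}^-,x_l^-)$, and $L_m'$ is the iterated cone over $Z(y_1^+,y_0^+),\dots,Z(y_m^+,y_{m-1}^+)$. The chosen simplices decompose $Q_{\mathbf c}$ into convex polytopes.

Apply Lemma \ref{flat} first to the parameters of the entries $x_i^-$, and then to those of the entries $y_j^+$. In each application we use one function $\theta$ for all chains and simplices. We obtain maps $h_{\mathbf c}:Q_{\mathbf c}\to M$ that are $C^r$ on each polytope.

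By (A-2), each point of $M$ corresponds to a unique quadruple $(x,y,z,u)$. Here $z\in Z(x^-,y^+)$, all $u_v$ are positive, and $z\in\partial_v$ whenever $u_v<1$. Hence the maps $h_{\mathbf c}$ are injective and their images cover $M$.

We check the overlaps. Let a point of $W^u(x)\cap W^s(y)$ belong to the images of $h_{\mathbf c}$ and $h_{\mathbf d}$. Then $x^-$ and $y^+$ occur in both chains. Truncation corresponds to a linear inclusion of polyhedra, so we may assume that both chains run from $x^-$ to $y^+$. The common points in $W^u(x)\cap W^s(y)$ are then given by
\[
z\in Z_{\mathbf c\cup\mathbf d},\qquad u_v>0\ \mbox{ for all }v,\qquad u_v=1\ \mbox{ for }v\notin\mathbf c\cap\mathbf d .
\]
They form a dense subset of a polyhedron $R$. It is constructed like $Q_{\mathbf c\cup\mathbf d}$, with the cones at the entries $v\notin\mathbf c\cap\mathbf d$ omitted.

The natural embeddings of $R$ into $Q_{\mathbf c}$ and $Q_{\mathbf d}$ are obtained from inclusions of faces, and of bases of cones, by taking products and cones. So they are PL. By continuity, $h_{\mathbf c}$ and $h_{\mathbf d}$ agree on $R$. The whole overlap is the finite union of such polyhedra $R$, over the possible pairs $(x,y)$.

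By (PL-2), the maps $h_{\mathbf c}$ combine into a homeomorphism $h:|\mathcal K|\to M$, where every simplex of $\mathcal K$ lies linearly in one of the convex polytopes. So $h$ is $C^r$ on closed simplices.

An open simplex lies in the part of some $Q_{\mathbf c}$ where all parameters are positive, after truncating the chain if necessary. There the cone coordinates and the functions $\theta$ are non-singular. By (A-1), the map $(z,u)\mapsto A^u(z)$ is a $C^r$ embedding of this part into the interior of $Z(x_0^-,y_0^+)$. So $h$ embeds the open simplex into $W^u(x_0)\cap W^s(y_0)$.
\end{proof}

\section{Manifolds of stationary points}\label{bott}

In this section $r=\infty$.

\begin{defn}\label{mbdef}
A smooth gradient-like flow is Morse-Bott if the following conditions hold.
\begin{enumerate}[(i)]
\item Its stationary set is a finite disjoint union of closed connected submanifolds $C$, and $f$ can be chosen constant on each of them.
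\item For $y\in C$ there is an $L_y$-invariant splitting $T_yM=E^s_y\oplus T_yC\oplus E^u_y$, where the eigenvalues on $E^s_y$ have negative real part and those on $E^u_y$ have positive real part.
\end{enumerate}
Let $\mathcal M(C,C')$ be the space of non-constant orbits from $C$ to $C'$. The flow is transverse along broken orbits if every $W^u(C)$ is transverse to every $W^s(C')$ and, for all $C_0,\dots,C_l$, the map
\[
\prod_{i=1}^l\mathcal M(C_{i-1},C_i)\longrightarrow\prod_{i=1}^{l-1}(C_i\times C_i)
\]
given by the inner end points is transverse to the product of the diagonals.
\end{defn}

Here we use the classical fact that $W^s(C)$, $W^u(C)$ and their end point maps to $C$ are smooth, see \cite{fen,ab}. Near $y\in C$ we can thus choose smooth coordinates $(\xi,c,\eta)$ in which the local stable and unstable manifolds of $C$ are $\{\eta=0\}$ and $\{\xi=0\}$, and both end point maps are given by $c$. In these coordinates
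\begin{equation}\label{fen}
\dot\xi=A^s\xi,\qquad \dot c=Q[\xi,\eta],\qquad \dot\eta=A^u\eta ,
\end{equation}
where the linear maps $A^s,A^u$ and the bilinear map $Q$ depend smoothly on the point. The following is a version of Deng's lemma, compare \cite{sch}.

\begin{lem}\label{mblocal}
Proposition \ref{passage} holds near $y$ with smooth maps
\[
\inn(\sigma,a,c_0,b)=(a,c_0,\alpha),\qquad \out(\sigma,a,c_0,b)=(\beta,c_0+\zeta,b),
\]
where $\alpha,\beta,\zeta$ vanish for $\sigma\leq0$. In (ii), the estimate becomes a bound $O(e^{-\nu t/2}+e^{-\nu(T-t)/2})$ for the distance from $(0,c_0,0)$, with some $\nu>0$. In (iii), $c_0$ is the initial value of $c$.
\end{lem}

\begin{proof}
Let $A_0^s,A_0^u$ be the values at $y$. Choose $\nu>0$ such that $e^{tA_0^s}$ and $e^{-tA_0^u}$ are $O(e^{-2\nu t})$ for $t\geq0$. The boundary value problem $\xi(0)=a$, $c(0)=c_0$, $\eta(T)=b$ for (\ref{fen}) is equivalent to
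\begin{align*}
\xi(t)&=e^{tA_0^s}a+\int_0^te^{(t-t')A_0^s}(A^s-A^s_0)\xi\,dt',\qquad c(t)-c_0=\int_0^tQ[\xi,\eta]\,dt',\\
\eta(t)&=e^{(t-T)A_0^u}b-\int_t^Te^{(t-t')A_0^u}(A^u-A^u_0)\eta\,dt'.
\end{align*}
We regard this as a fixed point equation for $(\xi,c-c_0,\eta)$, with the norm
\[
\sup_{0\leq t\leq T}\max\{e^{\nu t}|\xi(t)|,\ e^{\nu T/2}|c(t)-c_0|,\ e^{\nu(T-t)}|\eta(t)|\}.
\]
This norm dominates the uniform one, and $Te^{-\nu T/2}$ is bounded. So on a small ball, for small $(a,c_0,b)$, the right-hand side is a contraction. Its derivatives of every order are bounded, and all these bounds are independent of $T$.

Hence the derivatives of the fixed point with respect to $(a,c_0,b)$ are bounded in this norm, uniformly in $T$. So $\alpha:=\eta(0)$, $\beta:=\xi(T)$ and $\zeta:=c(T)-c_0$ are $O(e^{-\nu T/2})$, together with all these derivatives. They are jointly smooth in $(T,a,c_0,b)$, as one sees by rescaling $[0,T]$ to $[0,1]$.

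By (\ref{fen}), any orbit segment in a small neighborhood of $y$ satisfies
\begin{equation}\label{apriori}
|\xi(t)|\leq c_1e^{-\nu t}|\xi(0)|,\qquad |\eta(t)|\leq c_1e^{-\nu(T-t)}|\eta(T)|
\end{equation}
for a fixed constant $c_1$. It therefore lies in the above ball and is the fixed point, which proves (iii).

Varying the final time along a fixed orbit gives
\[
\mathcal D\alpha=0,\qquad \mathcal D\beta=A^s\beta,\qquad \mathcal D\zeta=Q[\beta,b],\qquad\mbox{where }\mathcal D:=\partial_T+(A^ub)\cdot\partial_b .
\]
The coefficients are evaluated at the final point. By induction on the number of $T$-derivatives, all derivatives of $\alpha,\beta,\zeta$ decay exponentially. We conclude by setting $\sigma=1/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $Z(C)$ be the space of broken orbits starting at any point of $C$. Consecutive pieces are required to share their stationary end point. Define $s_v$ as in Section \ref{broken}, where $v$ now ranges over the components other than $C$ and $\chi_v=1$ near $v$. Three points of the previous proof need an addition.

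{\em Compactness.} In Lemma \ref{compact}, we must exclude that the limit $A$ contains two stationary points on one level. The subarcs joining approximating points subconverge to a connected set of stationary points. So they eventually stay within any given distance $\delta$ of one component. By (\ref{fen}) and (\ref{apriori}), such an arc has length $O(\delta)$ as long as it remains in a chart. Hence it cannot leave the chart, and its length tends to zero. So the two points coincide.

{\em Charts.} We use Lemma \ref{mblocal}, with one more unknown $c_i$ for the $i$-th passage. The hypersurfaces $\Sigma_i$, $0<i<l$, constrain only $b_i$. At $\sigma=0$, the system (\ref{match}) becomes
\[
\phi^{t_i}(q_{i-1})=(a_i,c_i,0),\qquad q_i=(0,c_i',b_i),\qquad c_i'=c_i .
\]
Without the conditions $c_i'=c_i$, $i<l$, these equations cut out transversally a neighborhood in $\prod_i\mathcal M(C_{i-1},C_i)$, times the free variable $b_l$. This is the first transversality assumption. By the second one, the conditions $c_i'=c_i$ are transverse on this manifold. So the solutions again form a manifold on which $(\sigma_1,\dots,\sigma_l)$ is a submersion.

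Steps 2 and 3 of the proof of Proposition \ref{faces} are unchanged. Thus $Z(C)$ is a smooth manifold with faces, its interior is $W^u(C)$, and $e$ is smooth.

{\em The core.} Give $E^u$ the metric $\int_0^\infty|e^{-tL_y}u|^2\,dt$, and identify a tubular neighborhood of $C$ in $W^u(C)$ with a neighborhood of the zero section. Then the derivative of $|u|^2$ along $X$ is at least a positive multiple of $|u|^2$ on a small disk bundle $D$. The proof of Lemma \ref{ball}, with $Y$ radial in the fibers of $D$, gives a diffeomorphism $D\to K$ that is the identity near $C$.

Composing it with the map $\psi$ of Proposition \ref{stretch} and with $e$ gives the required map. Its image is compact and contains $W^u(C)$ as a dense subset, so it is $\overline{W^u(C)}$.
\end{proof}

\appendix
\section{An analytic flow with no analytic characteristic map}\label{appendix}

On the torus $(\R/2\pi\mathbb Z)^2$, consider
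\[
X=(\sin\xi-\sin\eta)\,\partial_\xi+(\sin\xi+\sin\eta)\,\partial_\eta,\qquad f=\cos\xi+\cos\eta .
\]
Then $df(X)=-\sin^2\xi-\sin^2\eta$, so the flow is gradient-like. It has a source at $(0,0)$ with eigenvalues $1\pm i$, and a sink at $(\pi,\pi)$ with eigenvalues $-1\pm i$. The other two stationary points, $(0,\pi)$ and $(\pi,0)$, are saddles with eigenvalues $\pm\sqrt2$. Both saddles are on the level $f=0$, so no orbit joins them and the flow is Morse-Smale.

Each branch of the unstable manifold of a saddle converges to the sink, turning around it infinitely many times. Let $\varphi:[0,1]\to M$ be a $C^r$ curve that maps $[0,1)$ into such a branch and $1$ to the sink. Suppose that a derivative of $\varphi$ at $1$, of order between $1$ and $r$, were non-zero. Then the direction of $\varphi(t)-\varphi(1)$ would converge for $t\to1$, which is impossible. So all these derivatives vanish.

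Consequently, this unstable manifold has no characteristic map that is analytic on the closed interval or that is an immersion on it. Likewise, no triangulation satisfying (ii) in Theorem \ref{main2} is a $C^1$ immersion on all closed simplices.

\begin{thebibliography}{99}
\small
\bibitem{am} A. Abbondandolo and P. Majer, {\em Stable foliations and CW-structure induced by a Morse-Smale gradient-like flow}, arXiv:2003.07134.
\bibitem{ad} M. Audin and M. Damian, {\em Morse theory and Floer homology}, Springer, 2014.
\bibitem{ab} D. M. Austin and P. J. Braam, {\em Morse-Bott theory and equivariant cohomology}, The Floer memorial volume, Birkh\"auser, 1995.
\bibitem{bc} J.-F. Barraud and O. Cornea, {\em Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007).
\bibitem{bv} J. M. Boardman and R. M. Vogt, {\em Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.
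\bibitem{bfk} D. Burghelea, L. Friedlander and T. Kappeler, {\em On the space of trajectories of a generic vector field}, arXiv:1101.0778.
\bibitem{den} B. Deng, {\em The \v Sil'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation}, J. Differential Equations 79 (1989).
\bibitem{fen} N. Fenichel, {\em Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979).
\bibitem{gor} R. M. Goresky, {\em Triangulation of stratified objects}, Proc. Amer. Math. Soc. 72 (1978).
\bibitem{hl} F. R. Harvey and H. B. Lawson, {\em Finite volume flows and Morse theory}, Ann. of Math. 153 (2001).
\bibitem{hir} M. W. Hirsch, {\em Differential topology}, Springer, 1976.
\bibitem{hud} J. F. P. Hudson, {\em Piecewise linear topology}, Benjamin, 1969.
\bibitem{kal} G. Kalmbach, {\em On some results in Morse theory}, Canad. J. Math. 27 (1975).
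\bibitem{kin} H. C. King, {\em Morse cells}, arXiv:1610.07509.
\bibitem{lat} F. Latour, {\em Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES 80 (1994).
\bibitem{lau92} F. Laudenbach, {\em On the Thom-Smale complex}, Ast\'erisque 205 (1992).
\bibitem{lau23} F. Laudenbach, {\em Conic singularities and immediate transversality}, arXiv:2309.06790.
\bibitem{min} G. Minervini, {\em A current approach to Morse and Novikov theories}, Rend. Mat. Appl. 36 (2015).
\bibitem{mun} J. R. Munkres, {\em Elementary differential topology}, revised edition, Princeton University Press, 1966.
\bibitem{nic} L. I. Nicolaescu, {\em Tame flows}, Mem. Amer. Math. Soc. 208 (2010); arXiv:math/0702424.
\bibitem{os} T. Ohmoto and M. Shiota, {\em $C^1$-triangulations of semialgebraic sets}, J. Topol. 10 (2017).
\bibitem{paw} W. Paw\l ucki, {\em Strict $C^p$-triangulations -- a new approach to desingularization}, J. Eur. Math. Soc. 26 (2024).
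\bibitem{qin10} L. Qin, {\em On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds}, J. Topol. Anal. 2 (2010).
\bibitem{qin11} L. Qin, {\em An application of topological equivalence to Morse theory}, arXiv:1102.2838.
\bibitem{qin18} L. Qin, {\em On the associativity of gluing}, J. Topol. Anal. 10 (2018).
\bibitem{sch} S. Schecter, {\em Exchange lemmas 1: Deng's lemma}, J. Differential Equations 245 (2008).
\bibitem{shi} L. P. Shilnikov, {\em On a Poincar\'e-Birkhoff problem}, Math. USSR Sb. 3 (1967).
\bibitem{tho} R. Thom, {\em Sur une partition en cellules associ\'ee \`a une fonction sur une vari\'et\'e}, C. R. Acad. Sci. Paris 228 (1949).
\bibitem{weh} K. Wehrheim, {\em Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing}, Geom. Topol. Monogr. 18 (2012).
\bibitem{zho} Z. Zhou, {\em Morse-Bott cohomology from homological perturbation theory}, Algebr. Geom. Topol. 24 (2024).
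\end{thebibliography}

\end{document}
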